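# A short proof of the open crepant transformation conjecture for disks in toric Calabi–Yau 3-orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song Yu proved that the disk potentials of Aganagic–Vafa branes in semi-projective toric Calabi–Yau 3-orbifolds are identified by analytic continuation across a toric crepant wall-crossing. We give a short proof from the same input, the disk mirror theorem of Fang–Liu–Tseng. One argument covers flops and partial resolutions, inner and outer branes, and chambers that are not adjacent. If the edge carrying the brane survives, the B-model potentials agree term by term. If it is subdivided, we continue them by moving the logarithms of the roots of one polynomial along a straight line.

## 1. Introduction

### Known results

The open crepant transformation conjecture compares the disk invariants of two toric Calabi–Yau 3-orbifolds given by different triangulations of one lattice polygon.

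Cavalieri–Ross [CR], Brini–Cavalieri–Ross [BCR] and Brini–Cavalieri [BC] proved it for several families, including $[\mathbb C^2/\mathbb Z_n]\times\mathbb C$. Ke–Zhou identified the potentials of effective outer branes as formal series for crepant resolutions of $[\mathbb C^3/G]$ [KZ1]. They announced the corresponding result for outer branes under general toric crepant resolutions [KZ2]. Fang [F] explained the case of $[\mathbb C^3/\mathbb Z_3]$ by a global family of mirror curves.

The general theorem is due to Yu [Y, Theorems 1.1 and 1.2, stated precisely as Theorem 3.4]. To my knowledge his is the only proof. The recent paper [FLYZ] refers to that argument for disks and leaves higher genus to future work.

### What is new

We give a shorter proof of Yu's theorem, with the same matrices and the same changes of variables. Like Yu, we start from the mirror theorem of [FLT], which concerns one orbifold at a time. Beyond it we use only linear algebra and elementary complex analysis. No result proved in [Y] is used.

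| Step in [Y] | Replacement here |
|---|---|
| Normal-form and divisibility lemmas for the coefficients of the mirror curve (§§4.1–4.2) | Not needed |
| Matching the mirror curves in three cases, followed by a change of flag (§4.4) | One identity, (8) |
| Gluing an open moduli space, separately for outer and inner branes (§5.1) | The affine space of coefficients |
| Selecting roots by their poles, then reordering them by a monodromy lemma (§§5.2–5.3) | One straight segment, (12) |

The proof also gives three refinements.

1. Whenever the edge of the brane survives, no analytic continuation of the B-model potential is needed. This extends the observation of Ke–Zhou to flops and inner branes, effective or not.
2. When the edge is subdivided, the path of continuation is explicit.
3. The two chambers need not be adjacent, and the edge may be cut into any number of pieces.

Several ideas are borrowed. Following roots of the mirror curve is the strategy of [F, Y]. Moving the roots of a polynomial rather than its coefficients comes from Iritani's argument in [Y, §5.3]; see also [CCIT, Appendix A]. The description of the secondary fan by functions modulo affine functions is from [GKZ, Chapter 7].

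Section 2 gives the definitions and the statement, and Section 3 is the whole proof. Section 4 writes the change of variables in Yu's notation.

## 2. Setting and statement

### Orbifolds

Let $\Delta\subset\mathbb R^2$ be a convex lattice polygon. Put $A=\Delta\cap\mathbb Z^2$ and $k=|A|-3$. The semi-projective toric Calabi–Yau 3-orbifolds with polygon $\Delta$ correspond to the regular triangulations $T$ of $\Delta$ with vertices in $A$.

The secondary fan lies in $\mathbb R^A/\mathrm{Aff}$, the space of functions on $A$ modulo affine functions. In [FLT, Y] this space is $\mathbb L^\vee_{\mathbb R}$, and the divisor classes $D_i$ are the classes of the indicator functions of the points of $A$.

For a real or complex class $h$ and a triangle $\sigma$ with vertices in $A$, let $h^\sigma$ be the representative of $h$ that vanishes at the vertices of $\sigma$. The extended nef cone of $T$ is
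$$\{h : h^\sigma\ge 0\text{ for every triangle }\sigma\text{ of }T\}.$$

The closed B-model coordinates $q_1,\dots,q_k$ are attached to a basis $p_1,\dots,p_k$ of $\mathbb R^A/\mathrm{Aff}$ that lies in this cone, with every $p_a^\sigma$ integer-valued. The basis is normalized as in [Y, §4.1], but our argument does not use the further conditions listed there. Put
$$t=\sum_{a=1}^k(\log q_a)\,p_a .$$

### Branes and mirror curves

A framed Aganagic–Vafa brane enters the theory through a triple $(e,\sigma,f)$. Here $\sigma$ is a triangle of $T$, $e$ is an edge of $\sigma$, and $f\in\mathbb Z$ is the framing. The brane is outer if $e\subset\partial\Delta$ and inner otherwise. The order of its generic stabilizer is the lattice length $d$ of $e$.

The *flag coordinates* of $(e,\sigma)$ are the unique positively oriented affine coordinates $(m,n)$ on $\mathbb Z^2$ in which $e=\{0\}\times[0,d]$ and the third vertex of $\sigma$ is $(r,-r')$ with $0\le r'<r$. With $x$ the open coordinate, the mirror curve is $H_c(y)=0$, where
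$$H_c(y)=\sum_{v\in A}c_v\,y^{\,n(v)-f m(v)},\qquad \log c_v=t^\sigma(v)+m(v)\log x. \tag{1}$$
Thus $c_v=x^{m(v)}\prod_a q_a^{p_a^\sigma(v)}$. The coefficient vector $c$ lies in
$$C_e=\{c\in\mathbb C^A: c_v=1\text{ at both endpoints of }e\}\cong\mathbb C^{k+1}.$$

We record one observation.

> $(*)$ The map $(\log q,\log x)\mapsto(\log c_v)_{v\in A\setminus\partial e}$ is a linear isomorphism of $\mathbb C^{k+1}$.

Indeed, the value at the third vertex of $\sigma$ is $r\log x$, and the other values then determine $t^\sigma$. In particular, distinct monomials on $C_e$ give distinct monomials in $(q,x)$. So any power series on $C_e$ can be read as a series in $q$ and $x^{\pm1}$.

At the origin of $C_e$ we have $H_c=1+y^d$. The implicit function theorem gives a polydisc $D_e\subset C_e$ centered at the origin and holomorphic functions $L_1,\dots,L_d$ on it with
$$H_c\big(e^{L_j(c)}\big)=0,\qquad L_j(0)=\frac{\pi i(2j-1)}{d}. \tag{2}$$

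### The mirror theorem

The B-model disk potential is the generating function of disk invariants, pulled back by the open-closed mirror map. It takes values in $H^*_{\mathrm{CR}}(\mathcal B\mu_d;\mathbb C)$. As in [Y], write it as
$$W_d\mathbf 1_0+\sum_{j=1}^{d-1}\xi_d^{\,d-j}W_j\mathbf 1_j,\qquad \xi_d=e^{-\pi i/d}.$$
Only nonzero winding numbers are counted, so every monomial of every $W_j$ has nonzero exponent of $x$. Put
$$\mathbf W=(\xi_d^{\,d-1}W_1,\dots,\xi_dW_{d-1},W_d)^{\mathsf T},\qquad U_d=\big(e^{-2\pi i jj'/d}\big)_{j,j'=1}^d .$$

**Mirror theorem** (Fang–Liu–Tseng [FLT, Theorems 1.1 and 4.5], in the normalization of [Y, §4.3]). *For every framed brane, inner or outer, the following identity of series in $q$ and $x^{\pm1}$ holds:*
$$(x\partial_x)^2\,\mathbf W=U_d\;x\partial_x\,(L_1,\dots,L_d)^{\mathsf T}. \tag{3}$$

We write $V=(V_1,\dots,V_d)^{\mathsf T}=U_d^{-1}\mathbf W$. Invertibility is the only property of $U_d$ that we use.

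### The statement

Let $T_-$ and $T_+$ be any two regular triangulations of $\Delta$, with closed coordinates $q_\pm$ and classes $t_\pm$. Let $(\tau,\sigma_-,f_-)$ be a framed brane for $T_-$, with open coordinate $x_-$ and potential $\mathbf W^-$. From now on $(m,n)$ denotes its flag coordinates, $\ell$ is the lattice length of $\tau$, and
$$w=n-f_-m.$$

Assume that $\tau$ is a union of edges of $T_+$, say
$$e_\nu=\{0\}\times[b_{\nu-1},b_\nu],\qquad 0=b_0<b_1<\dots<b_s=\ell,\qquad \ell_\nu=b_\nu-b_{\nu-1}.$$
Let $\sigma_\nu$ be the triangle of $T_+$ adjacent to $e_\nu$ on the side $m>0$. The flag coordinates of $(e_\nu,\sigma_\nu)$ are $(m,\;n-b_{\nu-1}+g_\nu m)$ for an integer $g_\nu$. The branes for $T_+$ corresponding to the given one are $(e_\nu,\sigma_\nu,f_\nu)$, with open coordinates $x_\nu$ and potentials $\mathbf W^\nu$.

Two representatives of a class $t$ differ by an affine function, and $1,m,w$ form a basis of the affine functions. So there are linear forms $\alpha_\nu,\beta_\nu,\gamma_\nu$ in $t$ such that
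$$t^{\sigma_\nu}-t^{\sigma_-}=\alpha_\nu+\beta_\nu m+\gamma_\nu w. \tag{4}$$
We relate the parameters and framings by
$$t_+=t_-=:t,\qquad \log x_-=\log x_\nu+\beta_\nu,\qquad f_\nu=f_-+g_\nu. \tag{5}$$

All the potentials are now series on one space $\mathcal S=\mathbb C^{k+1}$, with coordinates $(\log q_-,\log x_-)$. Working on $\mathcal S$ fixes the branches of all fractional powers. Each series converges absolutely on a convex subset of $\mathcal S$, by convexity of the exponential. It therefore does not matter where in the domains of convergence a continuation begins or ends.

**Theorem.** *Impose the relations (5).*

**(a)** *If $s=1$, then $\mathbf W^1=\mathbf W^-$ term by term.*

**(b)** *For every $s$, the series $\mathbf W^1,\dots,\mathbf W^s$ converge absolutely on a common nonempty open subset of $\mathcal S$. After analytic continuation along a path from this set to the domain of convergence of $\mathbf W^-$,*
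$$\operatorname{diag}(U_{\ell_1},\dots,U_{\ell_s})^{-1}\begin{pmatrix}\mathbf W^1\\ \vdots\\ \mathbf W^s\end{pmatrix}=U_\ell^{-1}\,\mathbf W^-. \tag{6}$$

Yu's Theorem 3.4 is the case in which $T_\pm$ differ by one wall-crossing. His Cases I and II are part (a), and his Case III is part (b) with $s=2$. Section 4 checks that (5) gives exactly his relations.

## 3. Proof of the theorem

### Step 1. An integral formula for the potential

Consider any framed brane. By (3), $V_j$ is obtained from $L_j$ by deleting the terms independent of $x$ and dividing the coefficient of $x^\mu$ by $\mu$ for each $\mu\ne0$. For an integer $\mu$,
$$\frac{i}{2\pi}\int_0^{2\pi}(\varphi-\pi)\,e^{i\mu\varphi}\,d\varphi=\begin{cases}1/\mu,&\mu\neq0,\\ 0,&\mu=0.\end{cases}$$
Rotation of $x$ acts on coefficient vectors by $(e^{i\varphi}\cdot c)_v=e^{i\varphi m(v)}c_v$. Hence
$$V_j=IL_j,\qquad\text{where}\quad (Ig)(c)=\frac{i}{2\pi}\int_0^{2\pi}(\varphi-\pi)\,g(e^{i\varphi}\cdot c)\,d\varphi. \tag{7}$$

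The operator $I$ acts on the holomorphic functions on any rotation-invariant open set. It commutes with restriction to smaller invariant open sets, and it kills invariant functions. In particular, $V_j$ is a power series in $c$ that converges absolutely on $D_e$.

All branes in the theorem have the same function $m$, so they have the same rotation and the same operator $I$.

### Step 2. Comparing the curves

Let $c$ and $H_c(y)=\sum_v c_vy^{w(v)}$ belong to the brane on $\tau$. Let $c^\nu$ and $H^\nu$ belong to the brane on $e_\nu$. By (1), (4) and (5),
$$\log c^\nu_v=t^{\sigma_\nu}(v)+m(v)\log x_\nu=\log c_v+\alpha_\nu+\gamma_\nu w(v).$$
The exponent of $y$ in $H^\nu$ is $n-b_{\nu-1}+g_\nu m-f_\nu m=w-b_{\nu-1}$. Therefore
$$c^\nu_v=c_v\,e^{\alpha_\nu+\gamma_\nu w(v)},\qquad H^\nu_{c^\nu}(y)=e^{\alpha_\nu}\,y^{-b_{\nu-1}}\,H_c(e^{\gamma_\nu}y). \tag{8}$$
Since $\log c^\nu_v=0$ at the endpoints of $e_\nu$, the numbers $\alpha_\nu$ and $\gamma_\nu$ are determined by
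$$\alpha_\nu+\gamma_\nu b=-\log c_{(0,b)}\qquad\text{for } b=b_{\nu-1}\text{ and }b=b_\nu. \tag{9}$$

If $s=1$, both right-hand sides of (9) vanish. Then $\alpha_1=\gamma_1=0$, so $c^1=c$ and $H^1=H$. By (2) and (7), the two potentials are the same power series in $c$. **This proves (a).**

### Step 3. The starting point

We prove (b) in the space $C_\tau$. Identify a monic polynomial $P$ of degree $\ell$ and constant term $1$ with a point of $C_\tau$ as follows: for $0\le b\le \ell$ the coordinate $c_{(0,b)}$ is the coefficient of $y^b$, and all other coordinates are zero. Then $H_P=P$, and the point $P$ is fixed by rotation. The origin of $C_\tau$ is $1+y^\ell$.

For a large real number $R$, let
$$P_0(y)=\sum_{b\in\{b_0,\dots,b_s\}}e^{R\,b(\ell-b)}\,y^{b}.$$
For $c$ near $P_0$, define $\alpha_\nu$ and $\gamma_\nu$ by (9) with principal logarithms, and define $c^\nu\in C_{e_\nu}$ by (8). The functions $\alpha_\nu,\gamma_\nu$ are holomorphic and rotation-invariant. So the map $c\mapsto c^\nu$ is holomorphic and commutes with rotation.

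At $c=P_0$ we have, identically in $b$,
$$R\,b(\ell-b)+\alpha_\nu+\gamma_\nu b=-R\,(b-b_{\nu-1})(b-b_\nu),$$
because the two quadratics have the same zeros and the same leading coefficient. It follows that $\gamma_\nu=R(b_{\nu-1}+b_\nu-\ell)$. It also follows that the nonzero coordinates of $c^\nu$ are
$$c^\nu_{(0,b)}=e^{-R(b-b_{\nu-1})(b-b_\nu)},\qquad b\in\{b_0,\dots,b_s\}.$$
Thus $c^\nu$ tends to the origin of $C_{e_\nu}$ as $R\to\infty$, and lies in $D_{e_\nu}$ for large $R$.

Write each $J\in\{1,\dots,\ell\}$ as $J=b_{\nu-1}+j$ with $1\le j\le\ell_\nu$, and call $\nu$ the *block* of $J$. Near $P_0$ put
$$\Lambda_J(c)=\gamma_\nu+L^\nu_j(c^\nu),$$
where $L_j^\nu$ is the function (2) for the brane on $e_\nu$. By (8) and (7),
$$H_c\big(e^{\Lambda_J(c)}\big)=0,\qquad (I\Lambda_J)(c)=V^\nu_j(c^\nu). \tag{10}$$
As $R\to\infty$, the values $z_J=\Lambda_J(P_0)$ satisfy
$$z_J=R(b_{\nu-1}+b_\nu-\ell)+\frac{\pi i(2j-1)}{\ell_\nu}+o(1). \tag{11}$$

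### Step 4. The path

For $0\le\lambda\le1$ put
$$z_J(\lambda)=(1-\lambda)\,z_J+\lambda\,\frac{\pi i(2J-1)}{\ell}. \tag{12}$$

For large $R$, the $\ell$ numbers $e^{z_J(\lambda)}$ are distinct for every $\lambda$. This is clear at $\lambda=1$. For $\lambda<1$ it follows from (11):

- Indices in different blocks give different real parts of $z_J(\lambda)$.
- Within one block, the imaginary parts lie in $(0,2\pi)$ and increase strictly with $J$, since this holds at both ends of the segment.

In particular, the $e^{z_J}$ are all the roots of $P_0$. Their product is $(-1)^\ell$, so $\sum_J z_J\in\pi i\ell+2\pi i\mathbb Z$. By (11) and the identity $\sum_{j=1}^d(2j-1)=d^2$, the imaginary part of this sum is $\pi\ell+o(1)$. Hence $\sum_Jz_J=\pi i\ell$ for large $R$. Fix such an $R$.

Now $\sum_J z_J(\lambda)=\pi i\ell$ for every $\lambda$, so
$$P_\lambda(y)=\prod_{J=1}^{\ell}\big(y-e^{z_J(\lambda)}\big)$$
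is monic with constant term $1$. This is a path in $C_\tau$ from $P_0$ to the origin $P_1=1+y^\ell$, through polynomials with simple roots.

### Step 5. The continuation

The function $H_c(e^z)$ is entire in $(c,z)$, and $z_J(\lambda)$ is a simple zero of it at $c=P_\lambda$. The implicit function theorem gives a unique germ $\Lambda_{J,\lambda}$ at $P_\lambda$ with
$$H_c\big(e^{\Lambda_{J,\lambda}(c)}\big)=0,\qquad \Lambda_{J,\lambda}(P_\lambda)=z_J(\lambda).$$
By uniqueness, $\Lambda_{J,0}=\Lambda_J$, and $\Lambda_{J,1}$ is the function $L^-_J$ of (2) for the brane on $\tau$.

Represent $\Lambda_{J,\lambda}$ on a polydisc centered at $P_\lambda$. By local uniqueness, the same function represents $\Lambda_{J,\lambda'}$ for $\lambda'$ near $\lambda$. The polydisc is rotation-invariant, because its center has $c_v=0$ whenever $m(v)\neq0$. So $I\Lambda_{J,\lambda}$ is holomorphic on it and represents $I\Lambda_{J,\lambda'}$ for $\lambda'$ near $\lambda$.

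Thus the germs $I\Lambda_{J,\lambda}$ form an analytic continuation along the path. It begins with $V^\nu_j$ by (10), and it ends with $V^-_J$ by (7). The same path serves for all $J$.

It remains to pass from $C_\tau$ to $\mathcal S$. An analytic continuation persists under a small perturbation of the path. So we may push the path, endpoints included, off the coordinate hyperplanes, which have real codimension two. By $(*)$, the new path lifts to $\mathcal S$. Choose a lift at whose initial point every $\log c_{(0,b_\nu)}$ is principal.

Near the initial point, the vectors $c^\nu$ of Steps 2 and 3 coincide and lie in $D_{e_\nu}$, so all the series $V^\nu$ converge absolutely there. Near the final point $c\in D_\tau$, so $V^-$ converges absolutely there. Along the lifted path $(V^1,\dots,V^s)$ continues to $V^-$, which is (6). **This proves (b).** $\qquad\blacksquare$

## 4. The relations for a single wall

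This section only rewrites (5) in the notation of [Y, §4.4].

Suppose the nef cones of $T_\pm$ share a wall. Yu takes bases $p_1^\pm,p_2,\dots,p_k$ with $p_2,\dots,p_k$ in the wall. Write $p_1^+=-\eta_1p_1^-+\sum_{a\ge2}\eta_ap_a$. Then $t_+=t_-$ reads
$$q_{-,1}=q_{+,1}^{-\eta_1},\qquad q_{-,a}=q_{+,a}\,q_{+,1}^{\eta_a}\quad(a\ge2).$$
This is his relation between the closed parameters.

If a class $p$ lies in both nef cones, the affine function $p^{\sigma_1}-p^{\sigma_-}$ is nonnegative on $\sigma_-$ and nonpositive on $\sigma_1$. These triangles lie on the same side of $e_1$ and both contain it, so their interiors meet. Hence $p^{\sigma_1}=p^{\sigma_-}$. Applying this to $p_2,\dots,p_k$ gives, for any vertex $v_*$ of $\sigma_-$,
$$t^{\sigma_1}(v_*)=K\log q_{+,1},\qquad K=(p_1^+)^{\sigma_1}(v_*).$$
For the choices of $v_*$ below, $K$ is Yu's $s_{14}^+$. Each affine function below is found from its values at three vertices.

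**Case I** ($\sigma_1=\sigma_-$). The relations are $x_-=x_1$ and $f_-=f_1$.

**Case II** ($e_1=\tau$ and $\sigma_1\ne\sigma_-$). Let $v_*$ be the third vertex of $\sigma_-$. Then $t^{\sigma_1}-t^{\sigma_-}=(K\log q_{+,1})\,m/m(v_*)$, so
$$x_-=x_1\,q_{+,1}^{K/m(v_*)},\qquad f_-=f_1-g_1.$$

**Case III** ($s=2$). The triangles $\sigma_-,\sigma_1,\sigma_2$ have a common third vertex $(m_1,n_1)$, and $g_1=0$. Let $v_*=(0,\ell)$. Then
$$t^{\sigma_1}-t^{\sigma_-}=\frac{K\log q_{+,1}}{\ell}\Big(n-\frac{n_1}{m_1}\,m\Big),\qquad
t^{\sigma_1}-t^{\sigma_2}=\frac{K\log q_{+,1}}{\ell_2}\Big(n-\ell_1+\frac{\ell_1-n_1}{m_1}\,m\Big).$$
Substituting $n=w+f_-m$ and reading off the coefficient of $m$ gives
$$x_-=x_1\,q_{+,1}^{\frac K\ell\left(f_--\frac{n_1}{m_1}\right)},\qquad
x_2=x_1\,q_{+,1}^{\frac K{\ell_2}\left(f_-+\frac{\ell_1-n_1}{m_1}\right)},\qquad f_1=f_-,\qquad f_2=f_-+g_2.$$

These are Yu's relations. His $x_+,\ x_{+,2},\ f_+,\ f_{+,2},\ b,\ b'$ are our $x_1,\ x_2,\ f_1,\ f_2,\ g_1,\ -g_2$. So the theorem contains [Y, Theorem 3.4].

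His Theorems 1.1 and 1.2 are the same identities read through the mirror maps. Part (a) concerns the B-model coordinates: it does not assert that the two mirror maps agree.

**Example.** For the ineffective brane in $[\mathbb C^2/\mathbb Z_2]\times\mathbb C$, the curve is $1+qy+y^2+xy^{-f}=0$. A simple root $\rho$ of $1+qy+y^2$ gives
$$V=-\frac{\rho^{-f-1}}{2\rho+q}\,x+O(x^2).$$
The path of Step 4 is $q=2\cosh\big((1-\lambda)u+\lambda\pi i/2\big)$ with $u\gg0$. It passes above the branch point $q=2$ and ends at $q=0$. It carries the small root to $i$ and the large root to $-i$.

For large $q$, these roots give the leading terms $(-1)^fx_1$ and $(-1)^{f+1}x_2$, where $x_1=xq^{f}$ and $x_2=xq^{-f-2}$. These are the leading terms for the two branes of the resolution, with framings $f$ and $f+1$.
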